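# A short elementary proof of the chaos–integrability theorem in $SL(2,\mathbb R)$-geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov, Veselov and Ye studied the geodesic flow on $\Gamma\backslash PSL(2,\mathbb R)$ for cofinite $\Gamma$. They showed that it is analytically integrable where the Casimir function is negative. Where that function is positive, it has positive topological entropy and no additional smooth integral. We prove this directly from the definitions. The third integral is an explicit theta series. Both statements about chaos follow from one commutation relation, and the entropy bound comes from counting disjoint translates of a set. Cusps and torsion need no separate treatment.

## 1. Statement and previous work

### Setting

Let $G=PSL(2,\mathbb R)$ and $\mathfrak g=\mathfrak{sl}(2,\mathbb R)$. Let $\Gamma\subset G$ be a cofinite Fuchsian group. This means that $\Gamma$ is discrete and the manifold $M=\Gamma\backslash G$ has finite Haar measure, which we normalise to $1$. Give $M$ the metric induced by the left-invariant metric
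$$\langle Z,Z\rangle=\alpha\operatorname{tr}\big((\operatorname{sym}Z)^2\big)+\beta\operatorname{tr}\big((\operatorname{skew}Z)^2\big),\qquad \alpha>0>\beta ,$$
where $\operatorname{sym}Z$ and $\operatorname{skew}Z$ are the symmetric and skew-symmetric parts of $Z\in\mathfrak g$.

Identify $T^*M$ with $M\times\mathfrak g$ by letting $(\Gamma g,X)$ be the covector $gZ\mapsto\alpha\operatorname{tr}(XZ)$. Write
$$X=\begin{pmatrix}a&b\\c&-a\end{pmatrix},\qquad \Delta=a^2+bc,\qquad J=b-c,\qquad V=\sqrt{4a^2+(b+c)^2},$$
so that $V^2=4\Delta+J^2$. The Hamiltonian of the geodesic flow $\Phi_t$ is
$$H=\frac{\alpha}{4}V^2-\frac{\alpha^2}{4\beta}J^2=\alpha\Delta-\frac{\alpha\omega}{2}J^2,\qquad \omega=\frac{\alpha-\beta}{2\beta}\ne0. \tag{1}$$

Both $\Delta$ and $J$ are first integrals (see §2). For $\delta>0$ and $j\in\mathbb R$, the level
$$L_{\delta,j}=\{\Delta=\delta,\ J=j\}$$
is the product of $M$ and a circle in the plane with coordinates $(2a,b+c)$. Let $\mu$ be the product of Haar measure on $M$ and the uniform probability measure on this circle.

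> **Theorem.**
>
> **(a)** For every sufficiently large $\sigma$, the series
> $$F(\Gamma g,X)=\sum_{\gamma\in\Gamma}\exp\left(-\frac{\sigma\,|J(\gamma gXg^{-1}\gamma^{-1})|}{\sqrt{-\Delta}}\right)$$
> defines a real-analytic function on $\{\Delta<0\}$. The functions $H,\Delta,F$ Poisson commute, and their differentials are independent on an open dense subset of full measure. Thus the flow is analytically Liouville integrable on $\{\Delta<0\}$.
>
> **(b)** The flow is ergodic on $(L_{\delta,j},\mu)$ for $\delta>0$ and $j\neq0$. Every continuous first integral on $\{\Delta>0\}$ is a function of $\Delta$ and $J$. In particular, every smooth first integral $f$ there satisfies $df\wedge dH\wedge d\Delta\equiv0$.
>
> **(c)** On every level $L_{\delta,j}$ with $\delta>0$, the topological and Kolmogorov–Sinai entropies satisfy
> $$h_{\rm top}\ge2\sqrt\delta,\qquad h_\mu\ge 2\sqrt\delta .$$

Here $h_{\rm top}$ is Bowen's entropy [4], recalled in §5, for any metric inducing the topology. On non-compact spaces, topological entropy is also often defined as the supremum of the entropies of invariant probability measures. The bound on $h_\mu$ covers that definition.

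### The known result

Bolsinov, Veselov and Ye [3, Theorems 1.1 and 5.2] proved analytic integrability on $\{\Delta<0\}$. On $\{\Delta>0\}$ they proved positivity of topological entropy and the absence of smooth integrals independent of $H$ and $\Delta$. Their separate theorem on knots is not considered here.

They state the entropy bound as $h_{\rm top}\ge\sqrt{1-\mathcal C}$ on the levels of $\mathcal C=J^2/V^2<1$. Since
$$2\sqrt\Delta=V\sqrt{1-\mathcal C},$$
this is (c) at $V=1$, and each level of $\mathcal C$ contains such an $L_{\delta,j}$. The number $V$ is the speed of the projected geodesic in the hyperbolic plane. So $V=1$ is the time normalisation of the unit-speed magnetic flow from which [3] takes its bound.

I know of no proof of their theorem in the literature other than theirs, which is also the one cited in the recent paper [11]. It first computes that geodesics project to magnetic geodesics on $\Gamma\backslash\mathbb H^2$. It then uses the results in the middle column below.

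| Assertion | Used in [3] | Used here |
|---|---|---|
| Third integral | Existence of non-constant automorphic functions | A packing estimate in $\mathbb R^4$ |
| No further integral | The Hedlund–Arnold theorem on magnetic flows [10, 1], Pesin's entropy formula [15], Liouville tori | Continuity of translation in $L^1$ |
| Entropy, compact case | Arnold's entropy formula [1], comparison of topological and measure entropy | Counting disjoint translates |
| Entropy, with cusps | The Gurevich–Katok entropy theorem [8] | The same count |

### What is new

The contribution is the proof. It uses none of the results in the middle column and no hyperbolic geometry. Nor does it replace them with Moore's ergodicity theorem [14] or an entropy formula for homogeneous flows. Beyond basic analysis, it needs only Hamilton's equations on a Lie group and the elementary rule $h_\mu(T^m)=m\,h_\mu(T)$.

It also gives somewhat more than [3]: a formula for the third integral for every $\Gamma$, ergodicity of the levels, and the entropy bound for the smooth measure $\mu$.

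Several ideas are borrowed.

- Formula (2) for the geodesics is in [13, 9] and is also the starting point of [3].
- Taking a $\Gamma$-invariant function of the conserved momentum follows [3] and, for magnetic flows, Taimanov [16]. Summing over $\Gamma$ is Poincaré's device.
- Simplifying a magnetic flow by conjugation in $\mathfrak{sl}(2,\mathbb R)$ is standard; see [5]. The commuting Casimir flow is used in [6].
- The ergodicity argument in §4 is Mautner's [12].
- Bounding entropy through the measure of dynamical balls goes back to Bowen [4]. Keeping track of visits to a compact set is familiar from homogeneous dynamics, for example [7]. I have not seen the digit count of §5 used for this purpose.

## 2. The flow

For a Hamiltonian $h$ depending only on $X$, define $\Omega\in\mathfrak g$ by $dh=\alpha\operatorname{tr}(\Omega\,dX)$. Hamilton's equations take the Euler form [2, Appendix 2]
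$$\dot g=g\Omega,\qquad \dot X=[X,\Omega].$$
Put $R=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Then $\Delta=\frac12\operatorname{tr}X^2$ and $J=-\operatorname{tr}(RX)$. By (1), the Hamiltonian $H$ has
$$\Omega=X+Y,\qquad Y=\omega JR.$$

Conjugation by the rotation $e^{\vartheta R}$ preserves $J$ and $\Delta$, and turns the vector $(2a,b+c)$ through the angle $2\vartheta$. It follows that
$$\Phi_t(\Gamma g,X)=\big(\Gamma g\,e^{tX}e^{tY},\ e^{-tY}Xe^{tY}\big). \tag{2}$$
Indeed, $J$ and hence $Y$ are constant along the curve $(g(t),X(t))$ on the right. Differentiation gives $g(t)^{-1}\dot g(t)=X(t)+Y$ and $\dot X(t)=[X(t),Y]=[X(t),X(t)+Y]$.

The flow of the Hamiltonian $\alpha\Delta$ is given by the same formula with $Y=0$. Both flows preserve $\Delta$ and $J$. Their lifts to $G\times\mathfrak g$ also preserve the matrix
$$W=gXg^{-1}.$$

## 3. Proof of (a)

**A theta series.** For $\sigma>0$ and a positive definite symmetric $2\times2$ matrix $Q$, put
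$$\theta_\sigma(Q)=\sum_{\gamma\in\Gamma}\exp\big(-\sigma\operatorname{tr}(\gamma Q\gamma^{\top})\big).$$

We first check convergence. Use the Euclidean norm on matrices, for which $\|g^{-1}\|=\|g\|$ on $SL(2,\mathbb R)$. By discreteness there is $c_0>0$ such that distinct elements $\gamma,\gamma'$ of the preimage of $\Gamma$ in $SL(2,\mathbb R)$ satisfy
$$c_0\le\|\gamma^{-1}\gamma'-I\|\le\|\gamma\|\,\|\gamma'-\gamma\| .$$
The elements of norm at most $r$ are thus $c_0/r$-separated in $\mathbb R^4$, so there are $O(r^8)$ of them.

For complex symmetric $Q$ with $\operatorname{Re}Q\ge\varepsilon I$, where $\varepsilon>0$, the terms of the series are bounded in modulus by $e^{-\sigma\varepsilon\|\gamma\|^2}$. The series therefore converges locally uniformly on $\{\operatorname{Re}Q>0\}$, and its sum is holomorphic. Clearly $\theta_\sigma(\gamma Q\gamma^\top)=\theta_\sigma(Q)$ for $\gamma\in\Gamma$.

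Next we show that, for large $\sigma$, the function $\theta_\sigma$ is not constant on the positive definite matrices of determinant $1$. Choose such a matrix $Q_0$ outside the countable set $\{\gamma\gamma^\top:\gamma\in\Gamma\}$. Each $\gamma Q_0\gamma^\top$ is positive definite, has determinant $1$ and differs from $I$, so its trace exceeds $2$. By dominated convergence,
$$e^{2\sigma}\theta_\sigma(Q_0)\to0\qquad(\sigma\to\infty).$$
On the other hand, the term $\gamma=I$ gives $e^{2\sigma}\theta_\sigma(I)\ge1$. Hence $\theta_\sigma(Q_0)\ne\theta_\sigma(I)$ for all large $\sigma$. Fix such a $\sigma$.

**The integral.** The matrix
$$XR^{-1}=\begin{pmatrix}b&-a\\-a&-c\end{pmatrix}$$
is symmetric, with determinant $-\Delta$ and trace $J$. On $\{\Delta<0\}$ it is therefore definite, and the sign of $J$ is locally constant. Since $g^{-1}R^{-1}=R^{-1}g^\top$ for $g\in SL(2,\mathbb R)$, we can define
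$$Q(g,X)=\pm\frac{g\,(XR^{-1})\,g^\top}{\sqrt{-\Delta}}=\pm\frac{WR^{-1}}{\sqrt{\det W}},$$
with the sign that makes it positive definite.

We have $Q(\gamma g,X)=\gamma Q(g,X)\gamma^\top$ and $\operatorname{tr}Q(g,X)=|J(W)|/\sqrt{-\Delta}$. So $F=\theta_\sigma(Q(g,X))$, and $F$ is well defined and analytic on $\{\Delta<0\}\subset T^*M$. It depends only on $W$, so by §2 the functions $H,\Delta,F$ Poisson commute.

**Independence.** Fix $X$. As $g$ varies, $Q(g,X)$ runs through all positive definite matrices of determinant $1$. Thus $F(\cdot,X)$ is a non-constant analytic function on the connected manifold $M$. Its differential is non-zero almost everywhere on $M$.

The functions $H$ and $\Delta$ depend only on $X$, and
$$dH\wedge d\Delta=-\tfrac14\,\alpha\omega J\,dJ\wedge d(V^2).$$
On $\{\Delta<0\}$ this form vanishes only where $V=0$. Hence $dH\wedge d\Delta\wedge dF\neq0$ almost everywhere in the region, and indeed almost everywhere on each energy level of the region. The set where this holds is open, and it is dense because it has full measure. ∎

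## 4. Proof of (b)

**The commutation relation.** Fix $L=L_{\delta,j}$ with $\delta>0$, and put $\lambda=2\sqrt\delta$. Choose $X_0\in\mathfrak g$ with $\Delta(X_0)=\delta$ and $J(X_0)=j$. Its eigenvalues are $\pm\lambda/2$, so for some $p\in G$,
$$e^{tX_0}=pD_tp^{-1},\qquad D_t=\operatorname{diag}(e^{\lambda t/2},e^{-\lambda t/2}).$$

By §2, the group $K=SO(2)/\{\pm I\}$ acts simply transitively, by conjugation, on the circle $\{\Delta=\delta,J=j\}\subset\mathfrak g$. Therefore
$$M\times K\to L,\qquad (x,k)\mapsto(xp^{-1}k,\ k^{-1}X_0k)$$
is a diffeomorphism. Right translations preserve Haar measure on $M$, so this map carries the product of the Haar measures to $\mu$. In these coordinates (2) reads
$$\Phi_t(x,k)=(xD_t,\ k\,e^{t\omega jR}). \tag{3}$$
In particular, $\Phi_t$ preserves $\mu$.

Define two more $\mu$-preserving flows on $L$ by
$$u_s(x,k)=\left(x\begin{pmatrix}1&0\\s&1\end{pmatrix},k\right),\qquad v_s(x,k)=\left(x\begin{pmatrix}1&s\\0&1\end{pmatrix},k\right).$$
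Multiplying matrices gives
$$\Phi_t\circ u_s=u_{e^{\lambda t}s}\circ\Phi_t,\qquad \Phi_t\circ v_s=v_{e^{-\lambda t}s}\circ\Phi_t. \tag{4}$$

**Ergodicity.** Let $j\ne0$, and let $f\in L^1(\mu)$ be invariant under the flow. By (4) and the invariance of $f$ and $\mu$,
$$\|f\circ u_s-f\|_1=\|f\circ u_{e^{\lambda t}s}-f\|_1\qquad\text{for all }s,t.$$
The right side tends to $0$ as $t\to-\infty$, by continuity of translation in $L^1$. So $f\circ u_s=f$. Letting $t\to+\infty$ gives $f\circ v_s=f$ in the same way.

The upper and lower unipotent matrices generate $G$, so $f$ is fixed by all right translations in $G\times\{1\}$. By (3) it is then fixed by every $(1,e^{t\omega jR})$. These elements exhaust $\{1\}\times K$, because $\omega j\ne0$. Thus $f$ is fixed by the transitive group $G\times K$, and by Fubini's theorem it is constant almost everywhere.

**First integrals.** The measure $\mu$ has full support, so a continuous first integral $f$ on $\{\Delta>0\}$ is constant on each $L_{\delta,j}$ with $j\ne0$. The region $\{\Delta>0\}$ has global coordinates
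$$(x,\psi,\Delta,J)\in M\times S^1\times(0,\infty)\times\mathbb R,$$
where $\psi$ is the polar angle of $(2a,b+c)$. We have shown that $f$ does not depend on $(x,\psi)$ when $J\ne0$. By continuity the same holds when $J=0$.

So $f$, $H$ and $\Delta$ are three functions of the two coordinates $\Delta,J$. If $f$ is smooth, then $df\wedge dH\wedge d\Delta\equiv0$. ∎

## 5. Proof of (c)

Keep the notation of §4, now allowing $j=0$. Let $d$ be any metric inducing the topology of $L$. The Bowen balls are the open sets
$$B_\tau(z,r)=\{y\in L:\ d(\Phi_ty,\Phi_tz)<r\ \text{ for }0\le t\le\tau\}.$$
Let $N_\tau(E,r)$ be the least number of them needed to cover a compact set $E$. By definition,
$$h_{\rm top}=\sup_{E,\ r>0}\ \limsup_{\tau\to\infty}\frac1\tau\log N_\tau(E,r).$$

Fix an integer $m$ with $q=e^{\lambda m}>3$, and put $T=\Phi_m$. By (4),
$$T^i\circ u_s=u_{q^is}\circ T^i. \tag{5}$$
Fix also $0<\eta<\frac12$ and a compact set $E\subset L$ with $\mu(E)\ge1-\eta$. If $M$ is compact, one can take $E=L$. Call a set *$\rho$-small* if it meets $E$ and has diameter at most $\rho$.

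> **Lemma.** There is $\rho>0$ with the following property. If $A\subset L$ is a Borel set and $T^iA$ is $\rho$-small for $\ell$ different integers $i$, then
> $$\mu(A)\le(q-2)^{-\ell}.$$

*Proof.* If $u_s$ fixes a point $(\Gamma g,k)$, then $g\left(\begin{smallmatrix}1&0\\s&1\end{smallmatrix}\right)g^{-1}\in\Gamma$. Since $\Gamma$ is discrete, this is impossible when $g$ lies in a given compact set and $s\ne0$ is small enough. So there is $\varepsilon>0$ such that $u_sy\ne y$ for $y\in E$ and $0<|s|\le q\varepsilon$.

It follows that there is $\rho>0$ such that
$$P\cap u_sP=\varnothing\qquad\text{whenever $P$ is $\rho$-small and }\ \varepsilon/q\le|s|\le q\varepsilon. \tag{6}$$
Otherwise there would be points $y_n\in E$ and $z_n\in L$, and numbers $s_n$ in this range, with $d(y_n,z_n)\to0$ and $d(y_n,u_{s_n}z_n)\to0$. A limit point $(y,s)$ of $(y_n,s_n)$ would satisfy $u_sy=y$.

Let $S$ be the set of the $\ell$ given integers. Consider the numbers
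$$s=\varepsilon\sum_{i\in S}\xi_i\,q^{-i},\qquad \xi_i\in\mathbb Z,\quad 0\le\xi_i\le q-2 .$$
There are at least $(q-2)^\ell$ digit strings $(\xi_i)$. We claim that the corresponding translates $u_sA$ are pairwise disjoint. This proves the lemma, since each translate has measure $\mu(A)$ and $\mu(L)=1$.

Take two different strings, with values $s$ and $s'$, and let $i$ be the least index at which they differ. The $i$-th digits contribute between $1$ and $q-2$, in absolute value, to $q^i(s-s')/\varepsilon$. All later digits together contribute at most
$$(q-2)(q^{-1}+q^{-2}+\cdots)=1-\frac1{q-1}.$$
Hence $\varepsilon/q\le q^i|s-s'|\le q\varepsilon$. Now (5), and (6) with $P=T^iA$, give
$$T^i(A\cap u_{s-s'}A)=P\cap u_{q^i(s-s')}P=\varnothing .$$
So $u_{s'}A\cap u_sA=\varnothing$, as claimed. ∎

For $y\in L$, let $w_n(y)$ be the number of $i\in\{0,\dots,n-1\}$ with $T^iy\in E$. Since $T$ preserves $\mu$,
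$$\int w_n\,d\mu=n\mu(E)\ge(1-\eta)n. \tag{7}$$

**Topological entropy.** By (7) and Markov's inequality applied to $n-w_n$, the set
$$E_n=\{y\in E:\ w_n(y)\ge(1-2\eta)n\}$$
has measure at least $\frac12-\eta$. If a Bowen ball $B=B_{mn}(z,\rho/2)$ contains a point $y\in E_n$, then $T^iB$ is $\rho$-small at each of the times counted by $w_n(y)$. The lemma gives $\mu(B)\le(q-2)^{-(1-2\eta)n}$. Therefore
$$N_{mn}(E,\rho/2)\ge\left(\tfrac12-\eta\right)(q-2)^{(1-2\eta)n},$$
and so
$$h_{\rm top}\ge(1-2\eta)\,\frac{\log(e^{\lambda m}-2)}{m}.$$
Letting $\eta\to0$ and $m\to\infty$ gives $h_{\rm top}\ge\lambda=2\sqrt\delta$.

**Measure entropy.** Cut $E$ into finitely many Borel sets of diameter at most $\rho$, and add $L\setminus E$ to obtain a finite partition $\mathcal P$ of $L$. Let $A_n(y)$ be the atom of $\mathcal P_n=\bigvee_{i=0}^{n-1}T^{-i}\mathcal P$ containing $y$. The lemma gives $\mu(A_n(y))\le(q-2)^{-w_n(y)}$. By (7), the Shannon entropy of $\mathcal P_n$ is
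$$-\int\log\mu(A_n(y))\,d\mu(y)\ge(1-\eta)\,n\log(q-2).$$
Hence
$$h_\mu=h_\mu(\Phi_1)=\frac{h_\mu(T)}m\ge(1-\eta)\,\frac{\log(e^{\lambda m}-2)}m .$$
The same limits give $h_\mu\ge2\sqrt\delta$. This completes the proof of the theorem. ∎

**Remark (not used above).** The constant in (c) is best possible. By (3), the flow on $L$ is the product of a circle rotation and the geodesic flow of $\Gamma\backslash\mathbb H^2$ run at speed $2\sqrt\delta$. For compact $M$, the entropy of this product is classically equal to $2\sqrt\delta$; see [4].
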